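\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{The second-order term of clique saturation in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{CLAIM}[THM]{Claim}
\newtheorem*{OBS}{Observation}

\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\subs}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\loga}{\log_{\alpha}}
\newcommand{\bC}{\overline{C}}

\begin{document}
\maketitle

\begin{abstract}
A subgraph of $G$ is $K_s$-saturated if it is maximal among the $K_s$-free subgraphs of $G$. Kor\'andi and Sudakov proved that for constant $p$, the sparsest $K_s$-saturated subgraph of $G(n,p)$ has $(1+o(1))n\log_{1/(1-p)}n$ edges, whatever the value of $s\ge 3$. We determine the order of the next term for all $s$ and $p$, and find that it does depend on $s$. For triangles it is negative and of order $n\log\log n$, while for larger cliques it is positive and of order $n\sqrt{\log n}\log\log n$. We obtain an asymptotic formula for this term whenever $s\ge4$ or $p>1/2$. For $s\ge 4$, its constant comes from a counting version of the Erd\H{o}s--Rogers problem.
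\end{abstract}

\section{Introduction}

Let $F$ and $G$ be graphs. A spanning subgraph $H\subs G$ is $F$-saturated in $G$ if it has no copy of $F$, but gains one whenever another edge of $G$ is added. The saturation number $\sat(G,F)$ is the least number of edges that such an $H$ can have. Its study goes back to Zykov \cite{Z49} and to Erd\H{o}s, Hajnal and Moon \cite{EHM64}, who found that $\sat(K_n,K_s)=(s-2)n-\binom{s-1}{2}$.

Kor\'andi and Sudakov \cite{KS17} replaced the complete host graph by the random graph $G(n,p)$. Writing $\alpha=\frac1{1-p}$, they proved the following.

\begin{THM}[\cite{KS17}] \label{thm:ks}
For fixed $0<p<1$ and $s\ge3$, with high probability $\sat(G(n,p),K_s)=(1+o(1))n\loga n$.
\end{THM}

Saturation in $G(n,p)$ has since been studied for stars \cite{MT18}, cycles \cite{DSZ} and bipartite graphs \cite{MMTZ}. Diskin, Hoshen and Zhukovskii \cite{DHZ} extended Theorem~\ref{thm:ks} to a wider family of forbidden graphs, and Diskin, Hoshen, Kor\'andi, Sudakov and Zhukovskii \cite{DHKSZ} extended it to hypergraphs. For cliques, the best estimates we know of are those given by the proof in \cite{KS17}:
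\[ -6n\loga\loga n\ \le\ \sat(G(n,p),K_s)-n\loga n\ \le\ O\left(\frac{n\log n}{\sqrt{\log\log n}}\right). \]

These bounds do not determine the sign of the error term, and they do not show whether the size of the clique matters. We answer both questions. Our first result gives the second-order term for every clique other than the triangle.

\begin{THM} \label{thm:main}
There are constants $\gamma_2,\gamma_3,\ldots\ge\frac14$, with $\gamma_2=1/\sqrt8$, such that for all fixed $0<p<1$ and $s\ge4$,
\[ \sat(G(n,p),K_s)=n\loga n+(\gamma_{s-2}+o(1))\,n\sqrt{\log n}\,\loga\log n \]
with high probability.
\end{THM}

For triangles the correction is much smaller, and it has the opposite sign.

\begin{THM} \label{thm:tri}
For fixed $0<p<1$, with high probability
\[ n\loga n-2n\loga\log n-O(n)\ \le\ \sat(G(n,p),K_3)\ \le\ n\loga n-n\loga\log n+O(n). \]
If $p>1/2$, then with high probability
\[ \sat(G(n,p),K_3)=n\loga n-2n\loga\log n+O(n). \]
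\end{THM}

Let us explain where the constants $\gamma_r$ come from. Put $r=s-2$. In a $K_s$-saturated subgraph, the neighborhood of a vertex is $K_{r+1}$-free, and yet a random subset of it has to contain a $K_r$ with probability about $1-1/n$. So we are looking for $K_{r+1}$-free graphs with few $K_r$-free vertex sets. For a graph $\Gamma$ and $\lambda>0$, define
\[ Z(\Gamma,\lambda)=\sum_{S\subs V(\Gamma):\ \Gamma[S]\text{ is $K_r$-free}}\lambda^{|S|}, \]
and let $z_r(k,\lambda)$ be the minimum of $Z(\Gamma,\lambda)$ over all $K_{r+1}$-free graphs on $k$ vertices.

This is a counting version of the problem of Erd\H{o}s and Rogers \cite{ER62}, who asked how small the largest $K_r$-free set can be. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} recently showed that the answer to that question is $\Theta(\sqrt{k\log k})$. For $r=2$ and $\lambda=1$ we are counting independent sets in triangle-free graphs. Here Cooper, Dutta and Mubayi \cite{CDM} showed that $\log z_2(k,1)=\Theta(\sqrt k\log k)$, and the inequality $\gamma_2\ge1/\sqrt8$ below is due to Davies, Jenssen, Perkins and Roberts \cite{DJPR}. The constants in Theorem~\ref{thm:main} are those of the next result.

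\begin{THM} \label{thm:count}
For every $r\ge2$ there is a constant $\frac14\le\gamma_r\le\frac r2\sqrt{\log r}$ such that for all fixed $\lambda>0$,
\[ \log z_r(k,\lambda)=(\gamma_r+o(1))\sqrt{k\log(1+\lambda)}\,\log k. \]
Moreover, $\gamma_2=1/\sqrt8$.
\end{THM}

Two things are left undetermined: the numerical value of $\gamma_r$ for $r\ge3$, and the coefficient of $n\loga\log n$ for triangles when $p\le1/2$.

\medskip
Section~\ref{sec:sat} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:tri}. The counting results that they use are proved in Section~\ref{sec:count}, and Section~\ref{sec:last} discusses the remaining questions.

\medskip
\textbf{Notation.} We abbreviate ``with high probability'' to \emph{whp}. Logarithms without a subscript are natural, and we ignore rounding where it plays no role. A \emph{$p$-random subset} contains each element independently with probability $p$. A set $S$ \emph{dominates} $X$ in a graph if every vertex of $X-S$ has a neighbor in $S$. We write $gF$ for the disjoint union of $g$ copies of $F$, and $S+x$ for $S\cup\{x\}$.

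\section{Saturation} \label{sec:sat}

Throughout this section $G=G(n,p)$ and
\[ q=1-p,\qquad \lambda=p/q,\qquad r=s-2,\qquad L=\loga n,\qquad E=\sqrt{\log n}\,\loga\log n. \]
Note that $1+\lambda=\alpha$, and that for every graph $\Gamma$ on $k$ vertices,
\begin{equation} \label{eq:Z}
\Prb[\text{a $p$-random subset of $V(\Gamma)$ is $K_r$-free}]=q^kZ(\Gamma,\lambda).
\end{equation}
If $r\ge2$ and $k=(1+o(1))L$, then Theorem~\ref{thm:count} says that $\loga z_r(k,\lambda)=(\gamma_r+o(1))E$. If $r=1$, then only the empty set is $K_r$-free, so $z_1(k,\lambda)=1$.

We will use the inequalities of Chernoff, McDiarmid and Janson in the following forms (see \cite{JLR}).

\begin{CLAIM} \label{cl:conc}
\begin{enumerate}
\item A binomial variable $X$ with mean $\nu$ satisfies $\Prb[|X-\nu|\ge t]\le2e^{-t^2/3\nu}$ for $0\le t\le\nu$.
\item If $X$ is a function of $m$ independent variables, each of which can change it by at most $1$, then $\Prb[X\le\Exp X-t]\le e^{-2t^2/m}$.
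\item Let $\nu$ be the expected number of members of a set family that lie in a $p$-random set. Let $\Delta$ be the expected number of ordered pairs of intersecting members, possibly equal, that lie in it. Then the random set contains no member with probability at most $e^{-\nu^2/2\Delta}$.
\end{enumerate}
\end{CLAIM}

\subsection{Lower bound}

We refine the argument of \cite{KS17} by taking into account that neighborhoods are $K_{r+1}$-free.

\begin{LEMMA} \label{lem:lower}
There is a constant $C=C(p)$ with the following property. If $k_0\le2L$ is an integer such that $nq^kz_r(k,\lambda)\ge C(k_0-k)L^2$ for all $0\le k<k_0$, then whp $\sat(G,K_s)\ge k_0n-O(n)$.
\end{LEMMA}
\begin{proof}
Fix a vertex $v$, a set $Q\not\ni v$ of size $k<k_0$, and a $K_{r+1}$-free graph $\Gamma$ on $Q$. Call $u\notin Q+v$ a \emph{witness} if $uv\in G$ and $N_G(u)\cap Q$ is $K_r$-free in $\Gamma$. By \eqref{eq:Z}, the number of witnesses is binomial with mean at least $\frac p2C(k_0-k)L^2$. There are $e^{O(L^2)}$ triples $(v,Q,\Gamma)$. So if $C$ is large, then whp each of them has at least $2(k_0-k)L^2$ witnesses.

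Let $H$ be $K_s$-saturated in $G$. We may assume that $e(H)\le2nL$. Then the set $A$ of vertices with $H$-degree at least $L^2$ has size at most $4n/L$. Let $B=[n]-A$. For $v\in B$, let $Q_v=N_H(v)\cap A$ and $b_v=|N_H(v)\cap B|$.

Suppose that $|Q_v|<k_0$, and let $u$ be a witness for $(v,Q_v,H[Q_v])$. If $uv\in H$, then $u\in N_H(v)\cap B$. Otherwise the common $H$-neighborhood of $u$ and $v$ contains a $K_r$ of $H$. This clique cannot lie inside $Q_v$, so $u$ has an $H$-neighbor in $N_H(v)\cap B$. Hence there are at most $b_vL^2$ witnesses, which gives $b_v\ge2(k_0-|Q_v|)$. Therefore
\[ e(H)\ge\sum_{v\in B}\big(|Q_v|+b_v/2\big)\ge k_0|B|\ge k_0n-8n. \qedhere \]
\end{proof}

For $r=1$ we can take $k_0=L-2\loga L-C'$ with a large constant $C'$. This proves the lower bound in Theorem~\ref{thm:tri}.

For $r\ge2$, fix $\eps>0$ and take $k_0=L+(\gamma_r-\eps)E$. If $k\le L-L^{2/3}$, then $nq^k\ge\alpha^{L^{2/3}}$. For the other values of $k<k_0$, Theorem~\ref{thm:count} gives $nq^kz_r(k,\lambda)\ge\alpha^{(\eps-o(1))E}$. Both quantities are much larger than $L^3$, so the lower bound in Theorem~\ref{thm:main} follows as well.

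\subsection{Upper bound for larger cliques}

Following \cite{KS17}, we say that $H$ \emph{completes} a pair of vertices if their common neighborhood in $H$ contains a $K_r$. Extending a $K_s$-free graph to a maximal one gives the next fact, also used there.

\begin{OBS}
If $H\subs G$ is $K_s$-free and completes all but $m$ of the edges in $E(G)-E(H)$, then $\sat(G,K_s)\le e(H)+m$.
\end{OBS}

We will need to find a prescribed small graph in $G$ while exposing few pairs.

\begin{CLAIM} \label{cl:plant}
Fix $0<\zeta<1/10$. Let $J$ be a graph on at most $n^\zeta$ ordered vertices, each with at most $d$ earlier neighbors, where $p^d\ge n^{-\zeta}$. Then whp we can find a copy of $J$ in a fixed set $V_0$ of at most $n^{3\zeta}$ vertices, exposing only pairs inside $V_0$. Moreover, no non-edge of $J$ is exposed, and each vertex of $V_0$ outside the copy lies in at most $d$ exposed pairs.
\end{CLAIM}
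\begin{proof}
Reserve $n^{2\zeta}$ candidates for each vertex of $J$. Embed the vertices in order, exposing only the pairs between the current candidates and the images of the earlier neighbors. A step fails with probability at most $(1-p^d)^{n^{2\zeta}}\le e^{-n^\zeta}$.
\end{proof}

The main ingredient is a stronger form of the upper bound in Theorem~\ref{thm:count}, which we prove in Section~\ref{sec:count}.

\begin{THM} \label{thm:robust}
Fix $r\ge2$ and $\lambda,\eps>0$, and let $k$ be large. There is a random $K_{r+1}$-free graph $\Gamma$ on $\mathbb N$ such that every fixed $k$-set $V$ satisfies
\[ \log Z(\Gamma[V],\lambda)\le(\gamma_r+\eps)\sqrt{k\log(1+\lambda)}\,\log k \]
with probability at least $1-1/k$.
\end{THM}

We insert this graph into the three-set construction of \cite{KS17}. The set $A_1$ completes almost everything, $A_2$ looks after the vertices with an unusual neighborhood in $A_1$, and $A_3$ looks after the edges leaving $A_2$. Our $A_3$ has only $O(\log\log n)$ vertices.

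\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\eps>0$, and set $a=(L+(\gamma_r+2\eps)E)/p$ and $w=3\sqrt{L\log L}=o(E)$. Given a graph $\Gamma$ on an $a$-set $A_1$, call $T\subs A_1$ \emph{good} if
\[ \big||T|-pa\big|\le w\qquad\text{and}\qquad\loga Z(\Gamma[T],\lambda)\le(\gamma_r+\eps)E. \]
Every good set satisfies $q^{|T|}Z(\Gamma[T],\lambda)\le1/n$.

Apply Theorem~\ref{thm:robust} with $k=pa+w$ and $\eps/2$. Deleting vertices does not increase $Z$. So Chernoff's inequality and averaging give a $K_{r+1}$-free graph $\Gamma$ on $A_1$ in which a $p$-random set is good with probability $1-O(1/L)$. Its maximum degree is below $L^{2/3}$. Indeed, otherwise the random set would whp contain a $K_r$-free set of size $pL^{2/3}/2$, and would not be good.

Let $C$ be a large constant. Let $A_2$ span $CL$ disjoint copies of $K_r$, and split it into independent sets $A_{2,1},\dots,A_{2,r}$. Let $A_3=A_{3,1}\cup\dots\cup A_{3,r}$, where each $A_{3,i}$ spans $C\log L$ disjoint copies of $K_r$. Let $J$ be the disjoint union of $\Gamma$ and all these cliques, and embed it using Claim~\ref{cl:plant} with $\zeta=1/20$ and $d=L^{2/3}$.

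Put $B=[n]-V(J)$. Let $B_1$ consist of the vertices outside $V_0$ whose $G$-neighborhood in $A_1$ is good, and let $B_2=B-B_1$. Whp $|B_2|=O(n/L)$. Define $H$ as the union of $J$ and all the edges of $G$ that join $A_1$ to $B$, join $A_2$ to $B_2$, or join $A_{3,i}$ to $A_{2,i}\cup B_1$ for some $i$. Whp $e(H)\le pan+O(n\log L)$.

A clique that meets $A_{3,i}$ has at most $r$ vertices there, and the rest of it lies in the independent set $A_{2,i}\cup B_1$. Any other clique has at most one vertex in $B$, and the rest of it lies in $A_1$ or in $A_2$. So $H$ is $K_s$-free.

Now we count the incomplete pairs. Fix $v\in B_1$ and its neighborhood in $A_1$. By \eqref{eq:Z}, the pair $uv$ is incomplete with probability at most $1/n$ if $u\in B-V_0$, and at most $q^{-d}/n=n^{-1+o(1)}$ if $u\in B\cap V_0$. A pair inside $B_2$ is incomplete with probability at most $(1-p^{2r})^{CL-2d}\le n^{-2}$. A pair between $A_2$ and $B_1$ is incomplete with probability at most $(1-p^{2r})^{C\log L}\le1/L$.

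Altogether we expect $O(n)$ incomplete pairs of these kinds, so whp there are at most $n\log L$. Every other missing edge touches $A_3$ or lies inside $A_1\cup A_2$, and there are $O(n\log L)$ of those. By the Observation, whp
\[ \sat(G,K_s)\le nL+(\gamma_r+2\eps)nE+O(n\log L). \qedhere \]
\end{proof}

\subsection{Upper bound for triangles}

If a vertex has $k$ neighbors in $H$, then typically about $nq^k$ vertices are adjacent to none of them. To make $k$ smaller than $L$, we give each vertex many possible neighborhoods, and choose one that dominates unusually well. The vertices that are hard to dominate will be rare, so we can afford to give them large degrees. The difficulty is that the options a vertex does not choose must be dominated too, without creating triangles.

The existence of a good option comes from a second moment calculation, like the one for the domination number of $G(n,p)$ \cite{WG}.

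\begin{LEMMA} \label{lem:dom}
Let $X$ be a vertex set and $\mathcal S$ be a family of $j$-sets disjoint from $X$, where $q^j\le1/4$ and $|X|q^j\le M$. Let $S,S'$ be independent uniformly random members of $\mathcal S$. Then the probability that no member of $\mathcal S$ dominates $X$ in $G$ is at most $\Exp\exp(2Mq^{|S-S'|})-1$.
\end{LEMMA}
\begin{proof}
Each member dominates $X$ with probability $(1-q^j)^{|X|}$. If $|S-S'|=i$, then a given vertex of $X$ has neighbors in both sets with probability $1-2q^j+q^{j+i}\le(1-q^j)^2(1+2q^{j+i})$. Now apply Chebyshev's inequality to the number of dominating members.
\end{proof}

The upper bounds in Theorem~\ref{thm:tri} follow from the next two theorems. In the first one the options come from a pool of size $O(L)$. Each option has its own extra vertex, which dominates the rest of the pool.

\begin{THM}
If $p\le1/2$, then whp $\sat(G,K_3)\le nL-n\loga L+O(n)$.
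\end{THM}
\begin{proof}
Choose $0<\zeta<1/10$ with $(1-p^2)^{L/2p}\le n^{-4\zeta}$. Then choose a large constant $K$, a sufficiently small $\delta>0$, and an integer constant $h$ with $(1-p^2)^{h\delta L}\le n^{-2}$. Let $k=L-\loga L+O(1)$ be an integer with $2nq^k\le\delta L/10$.

Take disjoint sets $W$ of size $K\delta L$, $A'_1,\dots,A'_h$ of size $\delta L$, and $Y_1,\dots,Y_h$ of size $\log^2L$. Write $A'=\bigcup A'_i$ and $Y=\bigcup Y_i$. An \emph{option of rank $j$} consists of $j$ vertices of $W$ and one vertex from each $Y_i$. For every $j$ with $|j-\delta L|\le2L^{2/3}$, select $(8/p)^{\delta L}$ options of rank $j$ independently at random. Create a new vertex $z_O$ for each selected option $O$. We claim that the selection can be fixed so that:
\begin{enumerate}
\item[(a)] two selected options share at most $\delta L/2$ vertices of $W$;
\item[(b)] for each $j$, with probability at least $1-L^{-2}$, a $p$-random vertex set contains $O+z_O$ for at least $2^{\delta L}$ selected options $O$ of rank $j$.
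\end{enumerate}
A given pair violates (a) with probability at most $2^{2\delta L}(2/K)^{\delta L/2}$, so (a) holds whp if $K$ is large. For (b), note that with probability $1-L^{-\omega(1)}$ the $p$-random set meets every $Y_i$ and contains at least $3p|W|/4$ vertices of $W$. Given such an intersection with $W\cup Y$, it contains the sets $O+z_O$ independently, with probability at least $p(p/2)^j(\log L)^{-2h}$ each. The expected number is then at least $4^{\delta L-o(L)}$. Chernoff's inequality, followed by Markov's inequality over the selection, shows that (b) holds whp.

Let $J$ be the graph in which $Y_i$ is completely joined to $A'_i$ for every $i$, and each $z_O$ is joined to $(W\cup Y)-O$. It is bipartite, with $W\cup Y$ as one side. List $W\cup A'$ first, then $Y$, then the vertices $z_O$. As $\delta$ is small, Claim~\ref{cl:plant} applies with $d=(K+1)\delta L$ and embeds $J$ into $G[V_0]$.

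\medskip
Fix a set $A$ of $a=(1-\delta)L/p$ vertices outside $V_0$, let $V_1=[n]-V_0-A$, and write $T_v=N_G(v)\cap A$. Call $v\in V_1$ \emph{typical} if $\big||T_v|-pa\big|\le L^{2/3}$, and let $R$ be the rest of $V_1$. For typical $v$, let $X_v=\{u\in R:T_u\cap T_v=\emptyset\}$. By Chernoff's inequality, whp $|R|\le n/L^2$ and $|X_v|\le2nq^{|T_v|}$ for all typical $v$.

Say that a typical vertex $v$ is \emph{served} if there is a selected option $O$ of rank $k-|T_v|$ such that $O+z_O\subs N_G(v)$ and $O\cap W$ dominates $X_v$ in $G$. Expose the edges from $v$ to $J$ first, and then those between $X_v$ and $W$. By (a), (b) and Lemma~\ref{lem:dom} with $M=\delta L/10$, the probability that $v$ is not served is at most
\[ L^{-2}+2^{-\delta L}e^{\delta L/5}+O(Lq^{\delta L/3})=O(L^{-2}). \]
So the set $R'\supseteq R$ of vertices in $V_1$ that are not served has size at most $n/L$ whp.

Let $H$ consist of $J$, all edges of $G$ between $A$ and $[n]-A-V(J)$, all edges of $G$ between $R'$ and $W\cup A'$, and the edges from each served $v$ to one set $O+z_O$ as above. The graph $J$ is bipartite, and every vertex outside $A\cup V(J)$ has an independent neighborhood. Hence $H$ is triangle-free. Served vertices have degree $k+h+1$, and the other vertices outside $A\cup V(J)$ have degree $O(L)$. So $e(H)\le kn+O(n)$.

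\medskip
It remains to show that whp only $o(n)$ missing edges are incomplete. There are $o(n)$ pairs inside $V_0\cup A$ or between $R'$ and $Y$, and we ignore these.

A served vertex $v$ with option $O$ forms a complete pair with every vertex of $R$, through $T_v$ or $O\cap W$. The same holds for every vertex of $J$ outside $O+z_O$. Indeed, $z_O$ dominates $(W\cup Y)-O$, the set $O\cap Y$ dominates $A'$, and by (a) the set $O\cap W$ dominates all $z_{O'}$ with $O'\ne O$.

The expected number of pairs in $V_1$ with no common $G$-neighbor in $A'$ is at most $1$, which handles the pairs inside $R'$. The expected number of pairs $uz_O$ where $u\in V_1$ has no $G$-neighbor in $W-O$ is at most $nL(8/p)^{\delta L}q^{(K-2)\delta L}=o(n)$. This handles the remaining pairs between $R'$ and $J$. Between $V_1$ and $V_0-V(J)$, we expect at most $n^{1+3\zeta}(1-p^2)^a=o(n)$ pairs with no common neighbor in $A$.

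Finally, consider two typical vertices $u,v$. Given $|T_u|=t$ and $|T_v|=t'$, the probability that these sets are disjoint is
\[ \binom{a-t'}{t}\Big/\binom at\le\left((1-p)\Big(1-\frac p{1-p/2}\Big)+o(1)\right)^{t/2}. \]
Here we wrote the ratio as $\prod_{i<t}(1-\frac{t'}{a-i})$ and bounded its two halves separately. For small $\delta$ this is $n^{-1-\Omega(1)}$, so we expect $o(n)$ such pairs. Markov's inequality and the Observation finish the proof.
\end{proof}

When $p>1/2$, a set of $L$ vertices has polynomially many common neighbors. So $n^{1-\Omega(1)}$ different neighborhoods are enough, and each of them can be built from its own large pool.

\begin{THM}
If $p>1/2$, then whp $\sat(G,K_3)\le nL-2n\loga L+O(n)$.
\end{THM}
\begin{proof}
Define $\eta>0$ by $p^L=n^{-1+20\eta}$, and let $m=\lceil1/\eta\rceil$. Choose a small constant $\delta>0$ and then a much smaller $\kappa>0$. Let $k=L-2\loga L+O(1)$ be an integer with $2nq^k\le\eta^2L\log n/20$.

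Take a set $A$ of $2a-1$ vertices, where $a=\delta L$, and call its $a$-subsets \emph{bases}. Any two bases intersect, and there are at most $4^a\le n^{2\delta}$ of them. Take also a set $P$, disjoint from $A$, made of $n^\kappa$ disjoint \emph{blocks} of size $m$. For each base create $I=n^{1-19\eta}$ indices $\tau$, so there are at most $n^{1-18\eta}$ indices in all.

Let $P_\tau$ be the union of $h=(1-\eta)L/m$ blocks chosen at random. By a union bound and Chernoff's inequality, we can fix these sets so that any two share at most $3/\kappa$ blocks, and each meets at most $2Ih^2/n^\kappa$ others with the same base. Let $T_\tau$ be the union of $P_\tau$ and the base of $\tau$, and put $j=k-|T_\tau|=(\eta-\delta+o(1))L\ge\eta L/2$.

Reserve disjoint sets $Y_\tau$ of $n^\eta$ further vertices each, and let $Y$ be their union. Among the remaining vertices, let $R$ contain those with fewer than $a$ neighbors in $A$, and let $B$ be the rest. Since $p>1/2$, whp $|R|\le n^{1-c}$ for some $c=c(p,\delta)>0$. As $\kappa$ is small,
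\begin{equation} \label{eq:few}
|A\cup P|\cdot|A\cup P\cup R\cup Y|=o(n).
\end{equation}

Let $X_\tau$ be the set of vertices in $R$ with no $G$-neighbor in $T_\tau$. Looking only at the edges between $X_\tau$ and $Y_\tau$, choose a $j$-set $W_\tau\subs Y_\tau$ that dominates $X_\tau$ in $G$. If there is none, put $W_\tau=\emptyset$.

We start to build $H$. Join each $w\in W_\tau$ to all its $G$-neighbors in $A-T_\tau$. In each block outside $P_\tau$ where $w$ has a $G$-neighbor, join it to one such neighbor, chosen at random. Join the vertices of $Y$ that lie in no $W_\tau$ to all their $G$-neighbors in $A\cup P$. Call $\tau$ \emph{good} if:
\begin{enumerate}
\item[(i)] $W_\tau\ne\emptyset$;
\item[(ii)] $W_\tau$ dominates $(A\cup P)-T_\tau$ in $H$;
\item[(iii)] $P_\tau$ dominates $Y-W_\tau$ in $H$;
\item[(iv)] for all $\tau'\ne\tau$, $u\in X_{\tau'}$ and $w\in W_{\tau'}$, the vertex $u$ has a $G$-neighbor in $P_\tau-N_H(w)$.
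\end{enumerate}

We have $|X_\tau|\le2nq^{|T_\tau|}$ except with probability $e^{-n^{\Omega(1)}}$. Two random $j$-subsets of $Y_\tau$ share at least $j/2$ vertices with probability at most $(j^2/n^\eta)^{j/2}\le e^{-\eta^2L\log n/8}$. So by Lemma~\ref{lem:dom} with $M=2nq^k$, condition (i) fails with probability at most $n^{-\eta/5}$. Given (i), condition (ii) fails with probability at most $|A\cup P|(1-p/m)^j$.

Since $|P_\tau-P_{\tau'}|\ge(1-\eta)L-O(1)$, condition (iii) fails with probability $O(|Y|n^{-1+\eta})=O(n^{-16\eta})$. For (iv), note that $X_{\tau'}$, $W_{\tau'}$ and $N_H(w)$ do not depend on the edges between $u$ and $P_\tau-P_{\tau'}$. Also, $w$ uses at most one vertex per block, and $\Exp|X_{\tau'}|\le n^\eta$. So (iv) fails with probability at most
\[ n^{1-18\eta}\cdot n^\eta\cdot L\cdot O(q^{(m-1)h})=O(Ln^{-15\eta}). \]
Thus $\tau$ is good with probability at least $1-n^{-c'}$, where $c'>0$ depends only on $p$. Taking $2\delta<c'$, Markov's inequality shows that whp every base has at least $I/2$ good indices.

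By (iv), the sets $X_\tau$ of the good indices are disjoint. Join each $u$ in such a set to one $G$-neighbor $w(u)\in W_\tau$, its \emph{partner}, and to all its $G$-neighbors in $P-N_H(w(u))$. Join the other vertices of $R$ to all their $G$-neighbors in $A\cup P$. By (ii)--(iv), for every good $\tau$ the $k$-set $N_\tau=T_\tau\cup W_\tau$ now dominates $[n]-B$ in $H$.

\medskip
The edges between $B$ and $P\cup Y$ are still unexposed. For $v\in B$, fix a base inside $N_G(v)$, and consider the sets $N_\tau-A$ for the good indices with this base. The expected number of them inside $N_G(v)$ is $\nu\ge Ip^L/2=n^\eta/2$. Any two share $O(1)$ vertices, and each meets an $O(L^2n^{-\kappa})$ fraction of the others. So Janson's inequality applies with $\Delta=\nu+O(\nu^2L^2n^{-\kappa})$. It shows that whp every $v\in B$ has a good $\tau$ with $N_\tau\subs N_G(v)$. Join $v$ to one such $N_\tau$. This completes the definition of $H$, and $e(H)\le kn+o(n)$ by \eqref{eq:few}.

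The set $A\cup P$ is independent in $H$, and every edge avoiding it goes between $Y$ and $B\cup R$. By construction, the ends of such an edge have no common neighbor in $A\cup P$. So $H$ is triangle-free. It completes all pairs inside $B$ because bases intersect, and all missing edges leaving $B$ because the sets $N_\tau$ dominate $[n]-B$.

Finally, let $u,u'\in R\cup Y$ be non-adjacent in $H$. Their partners, if they have any, differ from $u$ and $u'$. Call a block \emph{suitable} if its first vertex is the only $G$-neighbor of both $u$ and $u'$ in it, and the partners have no $G$-neighbors in it. For any fixed choice of these at most four vertices, the blocks are suitable independently with constant probability. So whp there are more than $2h$ suitable blocks for every choice. Discarding the blocks of $P_\tau$ whenever $u$ or $u'$ lies in $W_\tau$, we are left with one that gives $u$ and $u'$ a common neighbor in $H$. By \eqref{eq:few} there are only $o(n)$ other pairs, and the Observation applies.
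\end{proof}

\section{Counting clique-free sets} \label{sec:count}

Here we prove Theorems~\ref{thm:count} and~\ref{thm:robust}. Fix $r\ge2$ and $\lambda>0$, and write $\mu=\log(1+\lambda)$. The plan is to show that one good graph of any size yields almost equally good graphs of every large size. The following definition says what we need from the starting graph.

\begin{DEF}
A \emph{gadget} $(F,a,\theta)$ consists of a $K_{r+1}$-free graph $F$ and numbers $a,\theta>0$ such that for all large $g$ and all $t\ge0$, a sample of $t$ independent uniformly random vertices of $gF$ spans no $K_r$ with probability at most $e^{ag-\theta t}$. Its \emph{cost} is $\sqrt{a\beta}/(2\theta)$, where $\beta|V(F)|$ is the size of the largest $K_r$-free set in $F$. We define $\gamma_r$ as the infimum of the costs of all gadgets.
\end{DEF}

Note that $\gamma_r$ does not depend on $\lambda$.

\begin{CLAIM} \label{cl:gadgets}
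We have $\gamma_r\le\frac r2\sqrt{\log r}$ and $\gamma_2\le1/\sqrt8$.
\end{CLAIM}
\begin{proof}
A $K_r$-free sample from $gK_r$ misses a vertex in each copy, which has probability at most $r^g(1-1/r)^t$. So $(K_r,\log r,1/r)$ is a gadget.

Now let $r=2$ and $F=K_2$, let $\theta>0$ be small, and put $\kappa=1-e^\theta/2$. Write $P_t$ for the probability that $t$ samples from $gK_2$ span no edge. If the samples so far span no edge and hit $j$ copies, then the next one repeats a vertex with probability $j/2g$, and hits a new copy with probability $1-j/g$. Using $\frac{1-x}{1-(1-\kappa)x}\le e^{-\kappa x}$ for $0\le x\le1$, we get
\[ \sum_te^{\theta t}P_t=\sum_{i=0}^g\frac{\prod_{j<i}e^\theta(1-j/g)}{\prod_{j\le i}(1-e^\theta j/2g)}\le\frac1\kappa\sum_{i=0}^ge^{\theta i-\kappa i(i-1)/2g}\le e^{(1+o(1))g\theta^2/2\kappa}. \]
Hence $(K_2,a,\theta)$ is a gadget for every $a>\theta^2/(2-e^\theta)$. As $\beta=1/2$, letting $\theta\to0$ gives $\gamma_2\le1/\sqrt8$.
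\end{proof}

\subsection{Lower bound}

Theorem~\ref{thm:robust}, proved in the next subsection, gives the upper bound on $z_r(k,\lambda)$. Let us first deduce the rest of Theorem~\ref{thm:count}. We need two known results.

\begin{THM}[\cite{DJPR}] \label{thm:djpr}
A triangle-free graph on $k$ vertices has at least $\exp\big((\frac{\sqrt{2\log2}}4+o(1))\sqrt k\log k\big)$ independent sets.
\end{THM}

\begin{THM}[Joret, Micek, Reed and Smid \cite{JMRS}] \label{thm:jmrs}
As $\Delta\to\infty$, every graph of maximum degree at most $\Delta$ has a vertex coloring with $(1+o(1))\Delta/\log\Delta$ colors in which no maximal clique of size at least two is monochromatic.
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $F$ be a $k$-vertex graph attaining $Z=z_r(k,\lambda)$. We show that $F$ itself gives a gadget. By the upper bound, $T=\lceil\log Z\rceil\le k^{1/2+o(1)}$. Define $\theta$ by $e^{-\theta}=eT/(\mu k)$, so that $2\theta\ge(1-o(1))\log k$.

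Let $P_t$ be the probability that $t$ independent random vertices of $F$ span no $K_r$. Grouping the samples by their underlying set $S$ gives
\[ \sum_{t\ge0}P_t\frac{(\mu k)^t}{t!}=\sum_{S\text{ $K_r$-free}}(e^\mu-1)^{|S|}=Z. \]
Hence $P_t\le Z(t/\mu k)^t$. In particular, $P_t\le Ze^{-\theta t}$ for $t<T$, and $P_T\le e^{-\theta T}$. Since $P_{t+T}\le P_tP_T$, we have $P_t\le Ze^{-\theta t}$ for all $t$. Conditioning on the number of samples in each copy of $F$ shows that $(F,\log Z,\theta)$ is a gadget. Also $(1+\lambda)^{\beta k}\le Z$, so
\[ \gamma_r\le\frac{\sqrt{\beta\log Z}}{2\theta}\le(1+o(1))\frac{\log Z}{\sqrt{\mu k}\log k}. \]
This proves the asymptotic formula. Together with Theorem~\ref{thm:djpr} and Claim~\ref{cl:gadgets}, it gives $\gamma_2=1/\sqrt8$.

To see that $\gamma_r\ge1/4$, we use the sampling argument of \cite{CDM}. Take $\lambda=1$, fix $\eps>0$, and let $d=(\gamma_r+\eps)\sqrt{k/\log2}\,\log k$. Then $Z\le2^d$. Neighborhoods in $F$ are $K_r$-free, so $F$ has maximum degree at most $d$. A $k^{-1/4}$-random set whp has $(1+o(1))k^{3/4}$ vertices and induces maximum degree at most $(1+o(1))dk^{-1/4}$. Every $K_r$ is a maximal clique, so by Theorem~\ref{thm:jmrs} this set contains a $K_r$-free set of size $t=(1-o(1))k\log k/(4d)$. Thus $Zk^{-t/4}\ge1/2$. It follows that $d^2\log2\ge(1-o(1))k\log^2k/16$, that is, $\gamma_r+\eps\ge1/4$.
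\end{proof}

\subsection{Upper bound}

We now prove Theorem~\ref{thm:robust}. Fix a gadget $(F,a,\theta)$ of cost $\gamma$ and a small $\eps>0$, and write $\Lambda=\sqrt k\log k$. It is enough to get $\log Z(\Gamma[V],\lambda)\le(\gamma\sqrt\mu+O(\sqrt\eps))\Lambda$. Implicit constants may depend on $r$, $\lambda$ and the gadget, but they depend on $\eps$ only when a subscript says so. All $o(\cdot)$ terms refer to $k\to\infty$ with $\eps$ fixed.

We place blow-ups of $F$ on the lines of a random geometry. Placing blow-ups on lines is familiar from the Erd\H{o}s--Rogers problem \cite{DR,W13}. To keep the graph $K_{r+1}$-free, we overlay two blown-up geometries and delete edges from mixed triangles. This idea is due to Hefty, Horn, King and Pfender \cite{HHKP}, and was applied to the Erd\H{o}s--Rogers problem in \cite{MSV}.

We cannot afford to lose a constant factor, so we make two changes. First, the second graph is much sparser than the first one. Second, we keep some mixed triangles. If we destroyed all of them, then the union of $r-1$ neighborhoods would be almost $K_r$-free.

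\medskip\noindent\textbf{The construction.} Let $C_r$ be a large constant depending only on $r$, and set
\[ c=\eps^2,\qquad N=k^{1-c},\qquad D=\Big\lceil\frac{\log k}{2\theta}\Big\rceil,\qquad g=\sqrt{\beta\mu k/a},\qquad h=\sqrt k/\eps. \]
These choices give
\begin{equation} \label{eq:balance}
aDg=(\gamma\sqrt\mu+o(1))\Lambda\qquad\text{and}\qquad\beta\mu Dk/g=(\gamma\sqrt\mu+o(1))\Lambda.
\end{equation}

There are two \emph{sides} $\sigma\in\{1,2\}$, each with its own ordered set $U_\sigma$ of $N$ \emph{points}. Side $1$ has $D$ \emph{main layers}, which are uniformly random maps from $U_1$ to $V(gF)$. Each side also has $C_r\log k$ \emph{auxiliary layers}, which are uniformly random maps from $U_\sigma$ to $V(hK_r)$. All layers are independent, and we order the layers of each side arbitrarily.

The \emph{lines} of a layer are the preimages of the copies of $F$ or $K_r$. So each layer partitions $U_\sigma$ into lines, and lines of different layers are regarded as different. The \emph{star} $C(x)$ is the union of all lines through the point $x$. Two points are \emph{close} if some star contains both.

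By the theorem of Erd\H{o}s and Rogers \cite{ER62}, there is a $K_r$-free graph $F_0$, on $f$ vertices say, in which every set of at least $\eps f$ vertices contains a $K_{r-1}$. (For $r=2$, take a single vertex.) Every vertex $v\in\mathbb N$ gets independent uniformly random \emph{coordinates} $\pi_1(v)\in U_1$ and $\pi_2(v)\in U_2$, and a \emph{label} $\xi(v)\in V(F_0)$. We say that $v$ lies in a line or star of side $\sigma$ if $\pi_\sigma(v)$ does. Two vertices are \emph{$\sigma$-close} if their $\sigma$-coordinates are close. The pair $uv$ is \emph{exempt} if $\xi(u)\xi(v)\in E(F_0)$ and there is exactly one $x\in U_1$ such that $u$ and $v$ lie in $C(x)$.

A layer $\phi$ of side $\sigma$ \emph{proposes} the pair $uv$ if it maps $\pi_\sigma(u)$ and $\pi_\sigma(v)$ to adjacent vertices. A point is \emph{spoiled} in $\phi$ if its $\phi$-line contains a smaller point with which it also shares a line of an earlier layer. The proposal is rejected in the following cases:
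\begin{enumerate}
\item[R1.] $\pi_\sigma(u)$ and $\pi_\sigma(v)$ are already close using only the layers before $\phi$;
\item[R2.] $\pi_\sigma(u)$ or $\pi_\sigma(v)$ is spoiled in $\phi$;
\item[R3.] $\sigma=1$ and $uv$ is $2$-close, or $\sigma=2$ and $uv$ is $1$-close but not exempt.
\end{enumerate}
The edges of $\Gamma$ are the accepted proposals. We color them red on side $1$ and blue on side $2$. By R1 and R3, each edge comes from exactly one layer.

\begin{CLAIM}
$\Gamma$ is $K_{r+1}$-free.
\end{CLAIM}
\begin{proof}
Consider the last layer that contributes to a monochromatic triangle. It cannot contribute exactly one edge by R1, or exactly two by R2. So a monochromatic clique comes from a single layer, and has at most $r$ vertices.

By R3, no triangle has two blue edges and one red edge. Hence a clique $K$ with both colors has a proper subset $Y$ with $|Y|\ge2$, such that $Y$ is a blue clique and all edges from $Y$ to $K-Y$ are red. For $w\in K-Y$, all of $Y$ lies in $C(\pi_1(w))$, so all pairs in $Y$ are exempt. This implies that $|Y|\le r-1$, and that all vertices of $K-Y$ have the same $1$-coordinate $x$. An edge between two such vertices cannot be red. It cannot be blue either, as both ends lie in $C(x)$ and in $C(\pi_1(u))$ for $u\in Y$, where $\pi_1(u)\ne x$. So $|K-Y|=1$ and $|K|\le r$.
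\end{proof}

\medskip\noindent\textbf{The geometry.} From now on we only consider the vertices of a fixed $k$-set $V$. We write $\bC(x)$ for the set of those that lie in $C(x)$.

\begin{CLAIM} \label{cl:pseudo}
There is a constant $J=J(\eps)$ such that the following hold with probability $1-O(k^{-2})$.
\begin{enumerate}
\item[P1.] For each layer, and for each of the maps $(\pi_\sigma,\xi)$ on $V$, all preimages of single elements have $1+o(1)$ times their expected size.
\item[P2.] Two distinct points share at most $J$ lines. For any points $y,z$, possibly equal, at most $J$ points $x\notin\{y,z\}$ share a line with $y$ and a different line with $z$.
\item[P3.] There are no distinct points $y_1,\dots,y_J,z_1,\dots,z_J$, no two on a line and no three in a star, such that every $y_i$ is close to every $z_j$.
\item[P4.] For any lines $\ell,\ell'$ of one side, possibly equal, at most $Nk^{-1/2-c/2}$ points of $\ell\cup\ell'$ share a line with another point of $\ell\cup\ell'$ in a layer other than those of $\ell$ and $\ell'$.
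\item[P5.] Let $x$ and $y$ be points of different sides. At most $J$ vertices of $\bC(x)$ have $y$ as a coordinate, and at most $k^{1/2-c/2}$ of them have a coordinate close to $y$.
\item[P6.] Every set of $t$ vertices, where $\sqrt k\le t\le\Lambda$, has at least $t/4$ distinct $\sigma$-coordinates for some $\sigma$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
P1 follows from Chernoff's inequality. Two given points share $J$ lines with probability at most $(O(\log k)/\sqrt k)^J$. Given the lines through $y$ and $z$, every other point satisfies the second condition of P2 independently, with probability $O(\log^2k/k)$. So $J$ points do so with probability at most $k^{-(c-o(1))J}$, and P2 follows. A configuration as in P3 needs $J^2$ distinct such points, one for each pair $y_i,z_j$, all outside the configuration. The expected number of configurations is therefore at most $N^{2J}k^{-(c-o(1))J^2}$.

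For P4, condition on the layers of $\ell$ and $\ell'$, and expose another layer on the $O(N/\sqrt k)$ points of $\ell\cup\ell'$, one at a time. Each point lands on a line that has already been hit with probability $O(k^{-c})$. The number of points we are counting in this layer is at most twice the number of such events. Now apply Chernoff's inequality and sum over the layers.

For P5, condition on the layers and on $\bC(x)$, which has $O(\Lambda)$ vertices. Their other coordinates are independent. Each equals $y$ with probability $1/N$, and is close to $y$ with probability $O(k^{-c}\log^2k)$. A union bound gives the first statement, and Chernoff's inequality gives the second.

Finally, P6 fails for a given $t$ with probability at most $\binom kt\binom N{t/4}^2(t/4N)^{2t}\le k^{-(1/4-2c-o(1))t}$.
\end{proof}

Note that by P2, two different lines have at most $J+1$ points in common.

\begin{CLAIM} \label{cl:geom}
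Properties P1--P5 imply the following.
\begin{enumerate}
\item[(a)] Let $x\in U_\sigma$ and let $v$ be a vertex with $\pi_\sigma(v)\ne x$. Then only $O_\eps(\sqrt k)$ vertices $u\in\bC(x)$ satisfy $u,v\in\bC(x')$ for some point $x'\ne x$ of either side.
\item[(b)] For every $x\in U_1$, we have $\log Z(\Gamma[\bC(x)],\lambda)\le(\gamma\sqrt\mu+O(\sqrt\eps))\Lambda$.
\item[(c)] If no star contains more than $\eta|X|$ vertices of a set $X$, then the fraction of $\sigma$-close pairs in $X\times X$ is $O_\eps(\eta^{1/J^2})$.
\end{enumerate}
\end{CLAIM}
\begin{proof}
(a) The points $x'$ of the other side are handled by P5. On side $\sigma$, put $y=\pi_\sigma(v)$ and $z=\pi_\sigma(u)$, and take lines $\ell\ni x,z$ and $\ell'\ni y,x'$ and $\ell''\ni x',z$. At most $J(J+1)$ lines through $x$ contain $y$ or one of the points counted by P2 for the pair $x,y$. These lines account for $O_\eps(\sqrt k)$ vertices $u$.

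For any other $\ell$, we have $\ell\ne\ell'$ and $x'\notin\ell$. So either $z\in\ell\cap\ell'$, or $\ell''$ belongs to a third layer and $z$ is counted in P4. There are $O(\log^2k)$ choices of $\ell$ and $\ell'$, so this gives $o(\sqrt k)$ further vertices.

(b) Let $\ell$ be a line of a main layer. We first check that this layer rejects only $o(k)$ pairs of vertices in $\ell$. For R2 this follows from P4, and for R3 it follows from P5. For R1, suppose $y,z\in\ell$ are close through earlier lines $\ell'\ni y,x'$ and $\ell''\ni x',z$. Then either $z\in\ell\cap\ell'$ or $z$ is counted in P4, so each $y$ has $o(N/\sqrt k)$ such points $z$.

The vertices in $\ell$ fall into almost equal classes, one for each vertex of $F$. If $S$ is a $K_r$-free set of these vertices, then the classes containing at least $\eps\sqrt k/|V(F)|$ vertices of $S$ form a $K_r$-free set in $F$. Otherwise a random transversal of $r$ of them would whp be a $K_r$ in $S$. So all but $\eps\sqrt k$ vertices of $S$ lie in one of $O(1)$ sets of size at most $(\beta+o(1))k/g$. The vertices in $\ell$ therefore induce a graph with $\log Z\le\beta\mu k/g+O(\sqrt\eps)\sqrt k$.

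The auxiliary lines through $x$ contain $O(\eps)\Lambda$ vertices in total. Since $Z(\Gamma[X\cup Y],\lambda)\le Z(\Gamma[X],\lambda)Z(\Gamma[Y],\lambda)$, the statement follows from \eqref{eq:balance}.

(c) Let $d$ be the fraction in question. Let $y_1,\dots,y_J,z_1,\dots,z_J$ be the $\sigma$-coordinates of independent random vertices of $X$. By two applications of convexity, all pairs $y_i,z_j$ are close with probability at least $d^{J^2}$. By P3, in this case two of the points lie on a line (or coincide), or three pairwise non-collinear ones lie in a star. By P2, two non-collinear points lie in at most $J$ common stars. Hence $d^{J^2}\le(2J)^2\eta+(2J)^3J\eta$.
\end{proof}

\medskip\noindent\textbf{Sets with few close pairs.} Call a pair of vertices \emph{$1$-forbidden} if it is $1$-close or $2$-close. Call it \emph{$2$-forbidden} if it is $2$-close, or is $1$-close but not exempt. Every pair rejected on side $\sigma$ by R1 or R3 is $\sigma$-forbidden. Put $\rho=1/\log\log k$.

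\begin{CLAIM} \label{cl:sparse}
With probability $1-O(k^{-2})$, the following hold.
\begin{enumerate}
\item[(a)] Let $X_1,\dots,X_r$ be sets of at least $rh$ vertices, not necessarily disjoint, such that $\pi_\sigma$ is injective on each. If at most a $\rho^2$ fraction of $X_i\times X_j$ is $\sigma$-forbidden for all $i\ne j$, then $\Gamma$ has a $K_r$ whose $i$th vertex is in $X_i$.
\item[(b)] There are at most $e^{aDg+o(\Lambda)}$ sets that are $K_r$-free, have at most $4rh$ vertices, have distinct $1$-coordinates, and contain at most $\rho k$ $1$-forbidden pairs.
\end{enumerate}
\end{CLAIM}
\begin{proof}
We first show that rejections have little effect on a single layer $\phi$ of side $\sigma$. Condition on the coordinates, the labels, the other side, and the earlier layers of side $\sigma$, and assume that these satisfy P1. This determines which pairs R1 and R3 would reject. Let $X$ be a fixed set of at most $4rh$ vertices with distinct $\sigma$-coordinates, and let $Q$ be a fixed graph on $X$ with at most $\rho k$ edges. We claim that with probability $1-e^{-\omega(\sqrt k)}$,
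\begin{equation} \label{eq:clean}
\begin{minipage}{0.8\textwidth}
we can delete $o(\sqrt k)$ vertices of $X$ so that no remaining vertex has a spoiled $\sigma$-coordinate, and no remaining edge of $Q$ lies in a line of $\phi$.
\end{minipage}
\end{equation}
Delete the at most $2\sqrt{\rho k}$ vertices of $Q$-degree above $\sqrt{\rho k}$. Then expose $\phi$ on $U_\sigma$ in increasing order. Delete a vertex of $X$ if its coordinate is spoiled, or lands on the line of an earlier $Q$-neighbor. This has conditional probability $O(k^{-c}\log k+\sqrt\rho)=O(\sqrt\rho)$. With $w=(\log(1/\rho))^{-1/2}$, it happens at least $w\sqrt k$ times with probability at most $2^{4rh}(O(\sqrt\rho))^{w\sqrt k}=e^{-\omega(\sqrt k)}$. This proves \eqref{eq:clean}, with estimates that are uniform in $X$, $Q$ and the conditioning.

Below we expose the layers of one side in order, and multiply conditional bounds. If P1 fails or $Q$ has more than $\rho k$ edges at some stage, then we stop, because either P1 fails in the end or the set in question has too many forbidden pairs.

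(a) By averaging, we can pass to subsets of size exactly $rh$ with at most $r^2\rho^2(rh)^2\le\rho k$ forbidden pairs between different sets. From these we greedily choose $h$-sets $Y_1,\dots,Y_r$ whose $rh$ $\sigma$-coordinates are all distinct. So it is enough to take a union bound over at most $k^{rh}$ such tuples.

Fix a tuple and an auxiliary layer $\phi$ of side $\sigma$. Count the copies of $K_r$ in $hK_r$ whose $i$th vertex is hit by $Y_i$ for every $i$. The expectation is at least $h(1-e^{-1/r})^r\ge h/(2r)^r$. By McDiarmid's inequality, the count is at least $h/(2(2r)^r)$ except with probability $e^{-c_rh}$, where $c_r>0$ depends only on $r$. These copies give disjoint proposed cliques. Apply \eqref{eq:clean}, with $Q$ consisting of the pairs between different $Y_i$ that R1 or R3 would reject. It shows that one of the cliques is accepted, except with total probability $2e^{-c_rh}$. All auxiliary layers fail with probability at most $(2e^{-c_rh})^{C_r\log k}\le k^{-2rh}$, which is enough.

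(b) Fix a set $X$ of $t\le4rh$ vertices with distinct $1$-coordinates, and a main layer $\phi$. Let $Q$ consist of all pairs in $X$ that R1 or R3 would reject. If \eqref{eq:clean} holds and $\phi$ creates no $K_r$ in $X$, then the images of some $t-o(\sqrt k)$ vertices of $X$ span no $K_r$ in $gF$. There are $e^{o(\sqrt k)}$ choices for these vertices. By the definition of a gadget, $\phi$ therefore creates no $K_r$ in $X$ with conditional probability at most $e^{ag-\theta t+o(\sqrt k)}$. Since $e^{-\theta D}\le k^{-1/2}$, the expected number of sets in (b), on the event P1, is at most
\[ \sum_t\frac{k^t}{t!}\,k^{-t/2}e^{aDg+o(\Lambda)}=e^{aDg+o(\Lambda)}. \]
Markov's inequality completes the proof.
\end{proof}

We can now count all the $K_r$-free sets.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Assume the conclusions of Claims~\ref{cl:pseudo}--\ref{cl:sparse}, which hold with probability at least $1-1/k$. They imply the following:
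\begin{equation} \label{eq:star}
\begin{minipage}{0.8\textwidth}
if $S$ is $K_r$-free and $4rh\le|S|\le\Lambda$, then some star contains more than $|S|(\log k)^{-1/5}$ vertices of $S$.
\end{minipage}
\end{equation}
Indeed, otherwise an $o(\rho^2)$ fraction of $S\times S$ is close on either side, by Claim~\ref{cl:geom}(c). By P6, some $X\subs S$ of size at least $|S|/4$ has distinct coordinates on one side. Claim~\ref{cl:sparse}(a) with $X_1=\dots=X_r=X$ then gives a $K_r$ in $S$.

Given a $K_r$-free set $S$, repeatedly remove from it its largest intersection with a star, as long as this has at least $\sqrt k/\log k$ vertices. We call the removed sets \emph{pieces}, and what remains is the \emph{light part} $S_0$. A piece is \emph{big} if it has at least $\sqrt k(\log k)^{1/4}$ vertices, and \emph{small} otherwise. Applying \eqref{eq:star} to subsets of $S$ shows that $|S_0|<4rh$, and that the small pieces have fewer than $\sqrt{k\log k}$ vertices in total.

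Each side gives at most $r-1$ big pieces. Suppose instead that $X_1,\dots,X_r$ are big pieces from one side, in order of removal. For $i<j$, the vertices of $X_j$ are outside the star of $X_i$. So by Claim~\ref{cl:geom}(a), each of them is close, on either side, to only $O_\eps(\sqrt k)$ vertices of $X_i$. By P5, every $X_i$ has a subset of size at least $|X_i|/J$ with distinct coordinates on the other side. Claim~\ref{cl:sparse}(a) now gives a $K_r$, a contradiction.

\medskip
By P1, there is a constant $K$, independent of $\eps$, such that stars of side $1$ contain at most $K\Lambda/3$ vertices and stars of side $2$ contain fewer than $K\eps\Lambda$. Call a $K_r$-free set $S$ \emph{tame} if every star contains fewer than $K\eps\Lambda$ of its vertices. A tame set has fewer than $2r$ big pieces, and they can be chosen in $e^{O(\sqrt\eps)\Lambda}$ ways. Its small pieces lie in at most $(\log k)^{3/2}$ stars, so their union can be chosen in $e^{O(\sqrt{k\log k}\log\log k)}=e^{o(\Lambda)}$ ways. Hence for tame sets,
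\begin{equation} \label{eq:tame}
\lambda^{|S|}\le e^{O(\eps)\Lambda},\quad\text{and there are at most }e^{O(\sqrt\eps)\Lambda}\text{ possibilities for }S-S_0.
\end{equation}

The light part contains at most $\rho k$ $1$-forbidden pairs. This is trivial if $|S_0|\le\sqrt{k/\log k}$, and follows from Claim~\ref{cl:geom}(c) otherwise. To specify $S_0$, first choose one of its vertices for each $1$-coordinate that occurs. By Claim~\ref{cl:sparse}(b), there are at most $e^{aDg+o(\Lambda)}$ ways to do so. Then choose at most $4rh$ more among the at most $8rhk^c$ vertices with these coordinates, in $e^{O(ch\log k)}=e^{O(\eps)\Lambda}$ ways. By \eqref{eq:balance} and \eqref{eq:tame}, the tame sets contribute at most $e^{(\gamma\sqrt\mu+O(\sqrt\eps))\Lambda}$ to $Z(\Gamma[V],\lambda)$.

\medskip
Now suppose that $S$ is $K_r$-free but not tame. Then $|S\cap\bC(x)|\ge K\eps\Lambda\ge3\eps|\bC(x)|$ for some $x\in U_1$. By P1, at least $\eps f$ labels appear on at least $\eps|\bC(x)|/f$ vertices of $S\cap\bC(x)$ each. Some $r-1$ of these labels form a clique in $F_0$. Using P5, choose sets $X_1,\dots,X_{r-1}\subs S\cap\bC(x)$ with these labels, each of size $\sqrt k(\log k)^{1/4}$, with distinct $2$-coordinates, and with no vertex of $1$-coordinate $x$. We make this choice by a fixed rule, depending only on $x$ and $S\cap\bC(x)$.

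Let $Y$ be the set of vertices outside $\bC(x)$ that form no $K_r$ with $r-1$ vertices of $\bigcup X_i$. Then $S'=S-\bC(x)$ is a subset of $Y$. By Claim~\ref{cl:geom}(a), a vertex outside $\bC(x)$ forms $2$-forbidden pairs with only $O_\eps(\sqrt k)$ vertices of $X_i$. The same holds for a vertex of $X_j$ with $j\ne i$, since a pair in $X_i\times X_j$ that lies in no star but $C(x)$ is exempt. So Claim~\ref{cl:sparse}(a) shows that $Y$ has fewer than $rh$ distinct $2$-coordinates.

It follows that $|Y|\le2rhk^c$. By P5, it also follows that every star of side $1$ contains at most $Jrh$ vertices of $Y$, so $S'$ is tame. Its light part consists of fewer than $4rh$ vertices of $Y$, and can be chosen in $e^{O(\eps)\Lambda}$ ways. By \eqref{eq:tame}, once $x$ and $S\cap\bC(x)$ are given, the sum of $\lambda^{|S'|}$ over all possible $S'$ is at most $e^{O(\sqrt\eps)\Lambda}$. Summing over $x$ and using Claim~\ref{cl:geom}(b), we see that the sets that are not tame also contribute at most $e^{(\gamma\sqrt\mu+O(\sqrt\eps))\Lambda}$.

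Since $\gamma$ can be taken arbitrarily close to $\gamma_r$ and $\eps$ arbitrarily small, the theorem follows.
\end{proof}

\section{Concluding remarks} \label{sec:last}

For triangles and $p\le1/2$, our bounds on the second-order term differ by a factor of $2$. The domination number of $G(n,p)$ is whp $\loga n-2\loga\log n+O(1)$ \cite{WG}. So when $p>1/2$, the saturation number is $n$ times the domination number, up to $O(n)$. That construction relies on polynomially many vertices sharing each neighborhood, which is impossible for $p\le1/2$. We suspect that the upper bound in Theorem~\ref{thm:tri} is the truth in this range, so that the coefficient jumps at $p=1/2$, but we have not been able to prove it.

\medskip
It would also be interesting to evaluate $\gamma_r$ for some $r\ge3$, or to find its rate of growth. By Theorems~\ref{thm:main} and~\ref{thm:count}, this question no longer involves random graphs: $\gamma_r$ is determined by the least number of $K_r$-free sets in a $K_{r+1}$-free graph, and every gadget gives an upper bound on it. We do not know whether the sequence $\gamma_r$ is strictly increasing.

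\end{document}
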